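# The Image of the Čech Persistence Map: Realizing Persistence Diagrams by Point Clouds and Compact Sets

Claude

*Autonomous unpublished manuscript*

## Abstract

We study which persistence diagrams arise from subsets of $\mathbb R^n$ under the Čech filtration. For finite point clouds, this existence problem was posed by Oudot and Solomon. We solve it in all positive homological degrees at once. Any finite diagrams with positive birth times, prescribed in degrees $1,\dots,n-1$, are exactly the diagrams of one finite subset of $\mathbb R^n$. The diagram in degree zero can be prescribed as well, up to arbitrarily short bars. The main tool is a way of sampling a simplex densely without creating any topological noise.

For compact sets the diagrams may be infinite, and an obstruction appears. We prove that in degree $n-1$ the series $\sum d\,(d^2-b^2)^{(n-1)/2}$ is at most a constant times the volume of the convex hull. For $n\ge4$, a bounded diagram is realizable if and only if this series converges. For $n=2$ we obtain a complete characterization with one further condition, which concerns the gaps between birth times.

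## 1 Introduction

Suppose that a list of birth–death pairs is written down for each homological degree. Is there a point cloud in $\mathbb R^n$ with exactly these persistence diagrams? For instance, can a finite set enclose one cavity over a prescribed range of scales without forming a loop at any scale? Questions of this kind arise whenever a diagram is produced by averaging, optimization or a statistical model, and is then interpreted as the diagram of data.

For abstract filtered spaces, realization is easy: one attaches a sphere at each birth time and fills it at the death time. For point clouds, Oudot and Solomon (2020, Section 2.2) asked which persistence modules can occur, and observed that no criterion was known. Beers et al. (2024) record the question as still open.

The obstacle is topological noise. A dense sample of a sphere has a long bar close to the desired one, but it usually has many short bars in the other degrees too. The stability theorem bounds the length of these bars, but it does not remove them. Exact realization requires a dense sample in which they never appear.

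We construct such samples, and thereby show that finite point clouds satisfy no hidden constraint in positive degrees. We then turn to compact sets. Here infinitely many bars must fit into a bounded region, and we determine how much volume each bar needs.

### 1.1 Related work

The results below connect three lines of research.

**Inverse problems for point clouds.** Lesnick (2015) realizes persistence modules by functions on abstract spaces. Gameiro et al. (2016) deform a given point cloud toward a nearby target diagram by a continuation method. They also determine the degree-one diagrams of three-point clouds. Beers et al. (2024) study the nonempty fibers of the persistence map. Smith and Kurlin (2024) attach tails to a point cloud without changing its degree-one diagram, and our Lemma 3.3 is a statement of the same type.

**Realization of single features.** Duy et al. (2018) show that, in degrees $1,\dots,n-1$, the pairs that occur in some Čech diagram are dense among all pairs. This does not control the other points of the diagram. The closest exact result is due to Han et al. (2026). They compute the degree-one diagram of every finite subset of a circle, and deduce that each pair $(b,d)$ with $0<b<d$ is the entire degree-one diagram of a planar point cloud.

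**Total persistence and critical values.** The estimates of Cohen-Steiner et al. (2010) for Lipschitz functions give summability of the $p$-th powers of bar lengths for $p>n$. For distance functions, Ferry (1976) and Fu (1985) showed that the critical values form a null set when $n\le3$, and Ferry showed that they can fill an interval when $n=4$. Rataj and Zajíček (2020) found the sharp restriction on critical values in the plane. These results concern the endpoints of bars, and do not decide how the endpoints can be paired.

### 1.2 Our contributions

Theorem 3.1 determines the image of the Čech persistence map on finite subsets of $\mathbb R^n$, jointly in all positive degrees and for every $n\ge2$. As a consequence, every probability law on such tuples of diagrams comes from a random point cloud.

Theorems 4.1–4.3 treat compact sets in the top degree. We prove a sharp volume inequality in every dimension. We then characterize the realizable diagrams for $n=2$ and for every $n\ge4$.

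Two limitations should be noted. Theorem 3.1 does not prescribe the short bars in degree zero, and so it does not prescribe the number of points. For infinite diagrams in $\mathbb R^3$, we obtain a necessary condition only.

### 1.3 Organization

Section 2 fixes the notation and recalls how critical points determine a diagram. Section 3 treats finite point clouds, and Section 4 treats compact sets. Section 5 concludes. All proofs are given in the Supplementary Material at the end of the paper.

## 2 Preliminaries

Throughout, $n\ge2$, and homology is taken over a fixed field. Diagrams are multisets, and sums over them count multiplicities.

### 2.1 Persistence diagrams of offsets

For a nonempty compact set $X\subset\mathbb R^n$, let $\rho_X(y)$ be the distance from $y$ to $X$. Let $\Gamma_X(y)$ be the set of nearest points, and let $X^r=\{\rho_X\le r\}$. We write $\mathrm{PD}_k(X)$ for the persistence diagram of $r\mapsto H_k(X^r)$. We use the following standard facts (Edelsbrunner and Harer, 2010; Chazal et al., 2016).

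**(P1)** If $X$ is finite, then $\mathrm{PD}_k(X)$ is also the diagram of the Čech complexes $\check C_r(X)$ and of the alpha complexes. It is finite, and it is empty for $k\ge n$. For $k\geq1$ its points satisfy $0<b<d<\infty$. The diagram $\mathrm{PD}_0(X)$ consists of $(0,\infty)$ and one point $(0,a)$ for each edge, of length $2a$, of a minimal spanning tree.

**(P2)** The bottleneck distance between the diagrams of two compact sets is at most their Hausdorff distance.

**(P3)** Let $N_X(s,t)$ be the number of bounded components of $\{\rho_X>s\}$ that meet $\{\rho_X>t\}$. By Alexander duality,
$$
N_X(s,t)=\#\{(b,d)\in \mathrm{PD}_{n-1}(X): b\le s,\ d>t\}
$$
for all $0<s<t$ outside a countable set. These numbers determine $\mathrm{PD}_{n-1}(X)$.

### 2.2 Critical points

A point $y\notin X$ is *critical* if $y\in\operatorname{conv}\Gamma_X(y)$. Its *value* is $\rho_X(y)$. The critical values form a closed subset of $(0,\infty)$. By the isotopy lemma (Grove, 1993), this set contains every positive birth time.

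A critical point is *simple of index $j$* if $\Gamma_X(y)$ is the vertex set of a $j$-simplex that contains $y$ in its relative interior.

Now let $X$ be finite. Consider the chain complex $L(y)$ generated by the simplices $\sigma\subseteq\Gamma_X(y)$ with $y\in\operatorname{conv}\sigma$, where the boundary map discards all other faces. We call $y$ *essential* if $L(y)$ has nonzero homology. Simple critical points are essential. The next lemma is a form of the Morse theory of Bauer and Edelsbrunner (2017) that needs no general position assumption.

**Lemma 2.1.** *Let $X$ be finite, and suppose that all its essential critical points are simple. For $j\ge1$, the values of the simple critical points of index $j$ are, with multiplicity, the births in $\mathrm{PD}_j(X)$ together with the finite deaths in $\mathrm{PD}_{j-1}(X)$. In particular, the number of essential critical points is*
$$
|X|-1+2\sum_{k\ge1}|\mathrm{PD}_k(X)|. \tag{1}
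$$

**Definition 1.** A finite set $X$ is *quiet* if it has exactly $|X|-1$ essential critical points, all of them simple.

By Lemma 2.1, these critical points have index one, and a quiet set has no bars in positive degree.

## 3 Realization by finite point clouds

This section states the realization theorem and the steps that lead to it. The proofs are in Section A of the Supplementary Material.

### 3.1 The realization theorem

**Theorem 3.1 (Realization theorem).** *Let $D_1,\dots,D_{n-1}$ be finite multisets in $\{(b,d):0<b<d<\infty\}$. Let $D_0$ be a finite multiset of points $(0,a)$ with $0<a<\infty$, and let $\varepsilon>0$. Then there is a finite set $X\subset\mathbb R^n$ such that*
$$
\mathrm{PD}_k(X)=D_k\qquad\text{for all }1\le k\le n-1,
$$
*and $\mathrm{PD}_0(X)$ consists of $(0,\infty)$, the points of $D_0$, and further points $(0,a)$ with $a<\varepsilon$.*

By (P1), the assumptions on $D_1,\dots,D_{n-1}$ are necessary, and the ambient dimension cannot be lowered if $D_{n-1}\neq\emptyset$.

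**Remark 3.1 (The bars in degree zero).** The additional short bars cannot be omitted, because $\mathrm{PD}_0(X)$ has exactly $|X|$ points. For example, three points can only produce a loop with $d/b\le2/\sqrt3$ (Gameiro et al., 2016).

**Corollary 3.2.** *Every probability law on the tuples $(D_1,\dots,D_{n-1})$ of Theorem 3.1 is the law of $(\mathrm{PD}_1(X),\dots,\mathrm{PD}_{n-1}(X))$ for a random finite set $X\subset\mathbb R^n$.*

**Roadmap for the proof.** We first realize one bar by a union of disjoint simplices. We then replace each simplex by a quiet sample, without disturbing the critical points between the simplices. Finally, we connect the resulting point clouds by chains of collinear points.

### 3.2 Sampling without topological noise

The first lemma describes the effect of adding one point beyond a supporting hyperplane.

**Lemma 3.3.** *Let $Y$ be finite, let $x\in Y$, and let $v\ne x$ satisfy $\langle z-x,v-x\rangle\le0$ for all $z\in Y$. Then the essential critical points of $Y\cup\{v\}$ are those of $Y$, with the same nearest points, together with $(x+v)/2$. The last point is simple of index one.*

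Let $\mathcal P$ be a finite family of pairwise disjoint convex polytopes, with union $Z$. A polytope $P\in\mathcal P$ is *active* at $y\notin Z$ if $\rho_P(y)=\rho_Z(y)$. The point $x_P$ of an active $P$ nearest to $y$ is called a *contact*. Each $\rho_P$ is convex, with gradient $(y-x_P)/\rho_P(y)$ at $y$. Therefore
$$
y\text{ is critical for }Z\iff y\text{ minimizes }\max_{P\text{ active at }y}\rho_P\text{ over }\mathbb R^n. \tag{2}
$$

A contact is *strict* if $\langle z-x_P,y-x_P\rangle<0$ for all $z\in P\setminus\{x_P\}$. In that case $x_P$ is a vertex, and it remains the nearest point of $P$ when $y$ is perturbed slightly.

**Definition 2.** The family $\mathcal P$ is *admissible* if $Z$ has finitely many critical points, all of them simple, and each satisfies one of the following conditions:

1. all its contacts are strict;
2. it has exactly two contacts, and one of them is strict.

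We call $Y\subset P$ *$\delta$-dense* if $P\subset Y^\delta$.

**Lemma 3.4 (Sampling lemma).** *Let $\mathcal P$ be admissible, and let $\delta>0$ be sufficiently small. For each $P\in\mathcal P$, let $Y_P\subset P$ be a finite $\delta$-dense set that contains all contacts on $P$ of critical points of $Z$. Then the essential critical points of $\bigcup_PY_P$ are those of the sets $Y_P$ together with the critical points of $Z$. Their nearest points are unchanged.*

**Definition 3.** A point is an *upright* simplex. A simplex of positive dimension is *upright* if it has an upright facet, called the base, such that the opposite vertex projects orthogonally into the relative interior of the base.

Regular simplices are upright. Uprightness is preserved by similarities and by small perturbations of the vertices.

**Proposition 3.5 (Quiet samples).** *Let $P$ be an upright simplex, let $A\subset P$ be finite, and let $\delta>0$. Then $P$ has a quiet $\delta$-dense subset that contains $A$.*

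### 3.3 A point cloud with one bar

**Proposition 3.6.** *Let $k\ge1$, $0<b<d$ and $\varepsilon>0$. There is a finite set $G\subset\mathbb R^{k+1}$ such that $\mathrm{PD}_k(G)=\{(b,d)\}$ and $\mathrm{PD}_j(G)=\emptyset$ for $j\notin\{0,k\}$. Moreover, all finite deaths in $\mathrm{PD}_0(G)$ are less than $\varepsilon$, and all essential critical points of $G$ are simple.*

For $k=1$, realization of a single bar is the result of Han et al. (2026). As in their construction, our death time is the radius of a sphere through certain points of the cloud. The new issue for $k\ge2$ is to suppress the degrees $1,\dots,k-1$.

## 4 Realization by compact sets

We now allow infinite diagrams, as well as births at time zero. The proofs are in Section B of the Supplementary Material. Define
$$
S_n(D)=\sum_{(b,d)\in D}d\,(d^2-b^2)^{(n-1)/2}.
$$

### 4.1 A volume inequality

**Theorem 4.1.** *There is a constant $C_n$ such that every nonempty compact set $X\subset\mathbb R^n$ satisfies*
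$$
S_n(\mathrm{PD}_{n-1}(X))\le C_n\operatorname{Vol}(\operatorname{conv}X).
$$

Up to a constant factor, the summand is the volume of a cylinder of height $d$ and radius $\sqrt{d^2-b^2}$. Cavities can be nested to arbitrary depth, so the main task in the proof is to assign disjoint regions of this volume to different bars.

**Remark 4.1 (Total persistence).** Since $d^2-b^2\ge d(d-b)$, the sum of $(d-b)^{(n-1)/2}$ over the top-degree bars with $d\ge\varepsilon$ is finite for every $\varepsilon>0$. The next two theorems show that this exponent cannot be lowered for $n=2$ or $n\ge4$.

### 4.2 Characterization of the realizable diagrams

In both theorems, $D$ is a countable multiset in $\{(b,d):0\le b<d<\infty\}$.

**Theorem 4.2.** *Let $n\ge4$. There is a compact set $X\subset\mathbb R^n$ with $\mathrm{PD}_{n-1}(X)=D$ if and only if $D$ is bounded and $S_n(D)<\infty$.*

For the planar result, let $E$ be the closure in $(0,\infty)$ of the set of positive birth times of $D$. A *gap* of $E$ is a component $(s,t)$ of $(0,\infty)\setminus E$ with $0<s<t<\infty$.

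**Theorem 4.3.** *There is a compact set $X\subset\mathbb R^2$ with $\mathrm{PD}_1(X)=D$ if and only if $D$ is bounded, $S_2(D)<\infty$, the set $E$ is Lebesgue null, and*
$$
\sum_{\text{gaps }(s,t)}s^{3/2}(t-s)^{1/2}<\infty. \tag{3}
$$

**Remark 4.2 (The role of the dimension).** Consider a bounded diagram whose births are dense in $[1,2]$ and whose bar lengths decrease geometrically. It is a top-degree diagram in every dimension $n\ge4$. It is not one for $n\le3$, because the critical values then form a null set that is closed in $(0,\infty)$. Thus the restriction $n\ge4$ in Theorem 4.2 is necessary.

## 5 Conclusion

In positive degrees, the Čech diagrams of finite subsets of $\mathbb R^n$ obey only the elementary restrictions in (P1), and the different degrees can be chosen independently. For compact sets, the size of a top-degree diagram is governed by a single series. Its convergence characterizes the bounded realizable diagrams when $n\ge4$, and it does so together with a gap condition when $n=2$. We leave open the infinite top-degree diagrams in $\mathbb R^3$, the infinite diagrams in lower degrees, and the analogue of Theorem 3.1 for Vietoris–Rips complexes.

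---

# Supplementary Material

## A Proofs for Sections 2 and 3

### A.1 Proof of Lemma 2.1

A simplex enters the Čech filtration at the radius of its smallest enclosing ball. That ball is unique, so a face that enters at the same radius has the same ball. Hence the relative chain complex of the pair $(\check C_r(X),\bigcup_{s<r}\check C_s(X))$ is a direct sum over the centers $y$ of these balls.

The summand at $y$ is generated by the simplices $\sigma\subset B(y,r)$ with $y\in\operatorname{conv}(\sigma\cap\partial B(y,r))$. If the open ball contains a point $x\in X$, then adding $x$ to a simplex gives a chain contraction, so the summand is acyclic. Otherwise the summand is $L(y)$. For a simple critical point of index $j$, the complex $L(y)$ has a single generator, in degree $j$.

By the long exact sequence of the pair, the dimension of the relative homology in degree $j$ is the number of births in degree $j$ at $r$ plus the number of deaths in degree $j-1$ at $r$. This proves the first assertion. Formula (1) follows from it and (P1). ∎

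### A.2 Proof of Lemma 3.3

Every point of $\operatorname{conv}Y$ is strictly closer to $x$ than to $v$. Hence the critical points of $Y$ keep their nearest points. Conversely, a critical point of $Y\cup\{v\}$ to which $v$ is not nearest is a critical point of $Y$.

Now let $y$ be a critical point of $Y\cup\{v\}$, with nearest set $\Gamma\ni v$ and value $r$. Take any representation
$$
y=\lambda v+(1-\lambda)\bar z,\qquad \bar z\in\operatorname{conv}(\Gamma\setminus\{v\}),\quad 0\le\lambda<1.
$$
Since $|y-v|\le|y-x|$,
$$
\tfrac12|v-x|^2\le\langle y-x,v-x\rangle\le\lambda|v-x|^2,
$$
so $\lambda\ge1/2$. On the other hand, $\lambda r=(1-\lambda)|\bar z-y|\le(1-\lambda)r$, so $\lambda\le1/2$.

Equality therefore holds throughout. It follows that $x\in\Gamma$. It also follows that $\bar z=2y-v$ lies on the sphere of radius $r$ about $y$, so $\bar z$ is a single point $z$ of $\Gamma$.

Thus the generators of $L(y)$ are exactly the subsets of $\Gamma$ that contain $\{v,z\}$. This complex is acyclic unless $\Gamma=\{v,z\}$, in which case $z=x$. Finally, the hypothesis shows that the nearest points of $(x+v)/2$ are exactly $x$ and $v$. ∎

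### A.3 Proof of Lemma 3.4

Put $Y=\bigcup_PY_P$. A critical point of $Z$ has the same nearest points in $Y$, because $Y\subset Z$ contains its contacts. A critical point of $Y_P$ lies in $P$ and has value at most $\delta$. For small $\delta$, it therefore has the same nearest points in $Y$.

Suppose that further essential critical points $y_\nu$ exist for a sequence of samples with $\delta_\nu\to0$. They lie in $\operatorname{conv}Z$, so we may assume that $y_\nu\to y$.

If $y\in P$ for some $P\in\mathcal P$, then all nearest points of $y_\nu$ eventually lie in $Y_P$. Then $y_\nu$ is an essential critical point of $Y_P$, a contradiction.

Hence $y\notin Z$. The nearest points of $y_\nu$ accumulate only in $\Gamma_Z(y)$, so $y$ is critical for $Z$. For large $\nu$, they lie in polytopes that are active at $y$. A polytope with a strict contact can contribute only that contact. We distinguish the two cases of Definition 2.

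1. If all contacts are strict, then $\Gamma_Y(y_\nu)\subseteq\Gamma_Z(y)$. Since $y$ has positive distance from the proper faces of $\operatorname{conv}\Gamma_Z(y)$, equality holds for large $\nu$. Then $y_\nu$ is the circumcenter of this simplex, so $y_\nu=y$.

2. Suppose that the contacts are a strict contact $v$ and a point $x\in P$. Then $y=(x+v)/2$, and $\langle z-x,v-x\rangle\le0$ for all $z\in P$. The nearest points of $y_\nu$ lie in $Y_P\cup\{v\}$. They include $v$, because $y_\nu\notin P$ for large $\nu$. Lemma 3.3 gives $y_\nu=y$.

Both cases contradict the choice of $y_\nu$. ∎

### A.4 Proof of Proposition 3.5

We use induction on $m=\dim P$. For $m\le1$, every nonempty finite subset of $P$ is quiet. Let $m\ge2$. Critical points lie in the convex hull, so we may work in the affine hull of $P$. Choose coordinates $(x',x_m)\in\mathbb R^{m-1}\times\mathbb R$ in which the base $B$ lies in $\{x_m=0\}$ and the apex lies above it.

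Choose a linear form $\lambda$ on $\mathbb R^{m-1}$ that takes distinct values at the vertices of $B$. For small $\eta>0$, define
$$
H_t=\{x_m=t(1+\eta\lambda(x'))\},\qquad P_t=P\cap H_t,\qquad0\le t\le t_*,
$$
where $H_{t_*}$ passes through the apex. These sections partition $P$. We have $P_0=B$, and $P_{t_*}$ is the apex.

As $\eta\to0$, the other sections converge to $B$ up to homothety, uniformly in $t$. We can therefore fix $\eta$ so that the following hold.

- Every section is upright.
- The form $\lambda$ takes distinct values at the vertices of each section.
- The downward normal of each $H_t$ points into the cone of $P$ at its apex. This is possible because the apex projects into the interior of $B$.
- The function $1+\eta\lambda(x')$ is positive within distance $\operatorname{diam}P$ of $P$.

Choose $0=t_0<\dots<t_M=t_*$ so that the sections $P_{t_j}$ cover $A$ and their union is $\delta/2$-dense in $P$.

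**Claim 1.** *The family $\{P_{t_j}\}$ is admissible and has exactly $M$ critical points.*

*Proof.* Let $i<j<l$, and suppose that a closed ball meets both $P_{t_i}$ and $P_{t_l}$. The segment joining two such points lies in $P$ and crosses $H_{t_j}$. Hence
$$
P_{t_j}\text{ meets the interior of the ball.} \tag{4}
$$
In particular, the active sections at a critical point form a consecutive pair.

On $P_{t_{j+1}}$, the distance to $H_{t_j}$ is a positive multiple of $1+\eta\lambda(x')$. It is therefore minimized at a unique vertex $v$. The orthogonal projection $x$ of $v$ onto $H_{t_j}$ lies in the cone of $P$ at its apex, and it satisfies $x_m\ge0$. Thus $x\in P_{t_j}$.

It follows that $(x,v)$ is the unique closest pair between the two sections, and that $v$ is a strict contact for the midpoint. By (4), no other section meets the closed ball with diameter $[x,v]$. By (2), the midpoint is the only critical point with this active pair. This proves Claim 1.

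By induction, each $P_{t_j}$ has an arbitrarily dense quiet subset $Y_j$ that contains $A\cap P_{t_j}$ and the required contacts. Let $Y=\bigcup_jY_j$. By Lemma 3.4, the essential critical points of $Y$ are simple, and their number is
$$
\sum_{j=0}^M(|Y_j|-1)+M=|Y|-1.
$$
Thus $Y$ is quiet, and it is $\delta$-dense when the $Y_j$ are dense enough. ∎

### A.5 Proof of Proposition 3.6

We build $k+1$ walls and a floor, classify their critical points, and then sample them.

**Step 1: The walls.** Use coordinates $(x,t)\in\mathbb R^k\times\mathbb R$. Let $u_0,\dots,u_k\in\mathbb R^k$ be unit vectors with $\langle u_i,u_j\rangle=-1/k$ for $i\ne j$. Put $h=\sqrt{d^2-b^2}$, and define
$$
p_i=(bu_i,h),\qquad q=(0,-d),\qquad y_b=(0,h),\qquad c_l=(-Ru_l,-2d).
$$
Choose $R$ so large that, for $l\ne i$,
$$
\langle c_l-p_i,\,p_i-y_b\rangle=b\Big(\frac Rk-b\Big)>0,\qquad
\langle c_l-p_i,\,p_i\rangle=\frac{Rb}k-2dh-d^2>0. \tag{5}
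$$
Let
$$
K_i=\operatorname{conv}(\{p_i\}\cup\{c_l:l\ne i\}),\qquad W_i=K_i\cap\{t\ge-d\}.
$$

For $j\ne i$, the function $\langle x,u_i-u_j\rangle$ is positive at $p_i$ and nonnegative on $K_i$. Hence it is positive on $W_i$. Exchanging $i$ and $j$ shows that the walls are pairwise disjoint. Each $W_i$ is a $k$-simplex with a regular base. By symmetry, its apex $p_i$ projects to the centroid of the base, so $W_i$ is upright.

For $\sigma\subseteq\{0,\dots,k\}$, write $f_\sigma=\max_{i\in\sigma}\rho_{W_i}$.

**Claim 2.** *If $2\le|\sigma|\le k$, then every minimizer $y$ of $f_\sigma$ is at distance less than $f_\sigma(y)$ from the half-space $\{t\le-d\}$.*

*Proof.* Put $r=f_\sigma(y)>0$, and choose $l\notin\sigma$. Then $c_l\in K_i$ for every $i\in\sigma$. Consider the points nearest to $y$ on those walls $W_i$, $i\in\sigma$, that are at distance exactly $r$.

Suppose that all these points lie strictly above $\{t=-d\}$. A homothety centered at $c_l$, with ratio slightly less than one, keeps them in their walls and shortens their distances to the image of $y$. This decreases $f_\sigma$, which is impossible.

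Hence one of them, say $z\in W_i$, lies on $\{t=-d\}$. The distance from $y$ to the half-space is then at most $r$, with equality only if $y$ lies vertically above $z$. In that case, moving $z$ toward $p_i$ would bring it closer to $y$, contrary to the choice of $z$. This proves Claim 2.

**Step 2: The floor.** Let $\Sigma\subset\mathbb R^k$ be a regular simplex centered at the origin whose interior contains the projections of all $K_i$. Let $\lambda$ be an affine function that is positive on $\Sigma$ and takes distinct values at the base vertices of each $W_i$. For small $\eta>0$, define
$$
W_i'=K_i\cap\{t\ge-d+\eta\lambda(x)\},\qquad
F=\operatorname{conv}\big(\{q\}\cup(\Sigma\times\{-d-\eta^2\})\big).
$$
These are $k+2$ pairwise disjoint upright simplices. Let $f_\sigma'=\max_{i\in\sigma}\rho_{W_i'}$. We use (2) to examine all possible active sets.

*(a) Between $2$ and $k$ walls, with or without the floor.* Let $\sigma$ index these walls. Minimizers of $f'_\sigma$ lie in the convex hull of the walls. As $\eta\to0$, they accumulate only at minimizers of $f_\sigma$, while $F$ converges to $\Sigma\times\{-d\}$. By Claim 2, for small $\eta$ every minimizer of $f_\sigma'$ satisfies $\rho_F<f_\sigma'$.

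Therefore no critical point has exactly these walls active. The same inequality shows that $\max(f_\sigma',\rho_F)$ has the same minimum as $f_\sigma'$. Any minimizer of $\max(f_\sigma',\rho_F)$ thus minimizes $f'_\sigma$, and $F$ cannot be active there together with the walls. So this case gives no critical points.

*(b) One wall and the floor.* Let $v$ be the lowest vertex of $W_i'$. Its other vertices are higher by at least $c\eta$, where $c>0$ does not depend on $\eta$. Let $z$ be the point of $F$ nearest to $v$.

Then $|v-z|=O(\eta)$, so $z$ lies on the upper boundary of $F$, away from its rim. The direction of $v-z$ is therefore within $O(\eta^2)$ of the vertical. It follows that $\langle v'-v,v-z\rangle>0$ for every other vertex $v'$ of $W_i'$.

Thus $(v,z)$ is the unique closest pair, and $v$ is strict. The other walls are at a distance bounded below independently of $\eta$. This case gives one critical point of index one and value $O(\eta)$ for each $i$.

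*(c) All walls, without the floor.* By (5), each $p_i$ is a strict contact for $y_b$, at distance $b$. The floor is at distance $h+d>b$ from $y_b$. Also, $y_b$ is the centroid of the $p_i$. Hence $y_b$ is a simple critical point of index $k$ and value $b$.

Near $y_b$, the convex function $\max_i\rho_{W_i'}$ equals $\max_i|\cdot-p_i|$, which has a strict minimum at $y_b$. So $y_b$ is its only minimizer.

*(d) All walls and the floor.* By (5) and the definition of $F$, the points $p_0,\dots,p_k,q$ are strict contacts for the origin, at distance $d$. The origin is interior to their convex hull. As in (c), it is the only critical point of this type. It has index $k+1$ and value $d$.

**Step 3: Sampling.** The family is admissible. Replace its members by sufficiently dense quiet subsets that contain the contacts, using Proposition 3.5, and call the union $G$.

By Lemma 3.4, all essential critical points of $G$ are simple. Those inside the $k+2$ simplices and those from (b) number $|G|-1$ in total. For small $\eta$ and dense samples, their values are less than $\min(\varepsilon,b)$. Exactly two others remain, namely $y_b$ and the origin.

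The offsets of $G$ are connected at some radius less than $\min(\varepsilon,b)$, because every wall is joined to the floor in (b). The $|G|-1$ small critical values are therefore exactly the finite deaths in degree zero. By Lemma 2.1, the two remaining critical points form the bar $(b,d)$ in degree $k$. ∎

### A.6 Proofs of Theorem 3.1 and Corollary 3.2

Let $M=\sum_{k\ge1}|D_k|$. If $M=0$, collinear points suffice, so assume that $M\ge1$. For each prescribed bar, take the set from Proposition 3.6 and embed it isometrically in $\mathbb R^n$. Call these sets $G_1,\dots,G_M$.

Choose a unit vector $e$ such that $\langle\cdot,e\rangle$ has a unique minimizer $x_j^-$ and a unique maximizer $x_j^+$ on each $G_j$. For a large number $T$, translate the sets so that
$$
x_{j+1}^-=x_j^++Te.
$$
Subdivide each segment $[x_j^+,x_{j+1}^-]$ into steps shorter than $\varepsilon$. Starting from $x_M^+$, continue in the direction $e$ with one step of length $2a$ for each $(0,a)\in D_0$. Let $X$ consist of the sets $G_j$ and the endpoints of all steps.

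**Degree zero.** Each step spans a gap in the projection of $X$ onto $\mathbb Re$. Hence the steps, together with minimal spanning trees of the $G_j$, form a minimal spanning tree of $X$. By (P1), $\mathrm{PD}_0(X)$ has the required form.

**There are at most $M$ bars in positive degree.** The set $X$ stays within a bounded distance of a line parallel to $e$, and its projection onto that line has bounded gaps. Both bounds are independent of $T$. Thus $\rho_X$ is bounded on $\operatorname{conv}X$, uniformly in $T$.

Let $X_j$ consist of $G_j$ and the added points on the chains adjacent to it. For large $T$, the nearest points of any critical point of $X$ lie in a single $X_j$.

The set $X_j$ is obtained from $G_j$ by repeated use of Lemma 3.3. Therefore every essential critical point of $X$ is simple, and it is either an essential critical point of some $G_j$ or the midpoint of a step. If there are $J$ steps, then (1) bounds their number by
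$$
\sum_j(|G_j|+1)+J=|X|-1+2M.
$$
Applying (1) to $X$ gives the assertion.

**All prescribed bars occur.** Let $\pi_j$ be the nearest-point projection onto $\operatorname{conv}G_j$. The vectors $\pm e$ are interior to the normal cones of this polytope at $x_j^\pm$. For large $T$, the map $\pi_j$ therefore sends every point of $X\setminus G_j$ to $x_j^+$ or $x_j^-$. It sends each other $G_i$ to a single point.

Since $\pi_j$ is $1$-Lipschitz, it induces simplicial retractions $\check C_r(X)\to\check C_r(G_j)$ for all $r$. For $k\ge1$, these retractions show that $\bigoplus_jH_k(\check C_r(G_j))$ is a direct summand of the persistence module $H_k(\check C_r(X))$. Thus $\mathrm{PD}_k(X)\supseteq D_k$. Together with the preceding count, this proves Theorem 3.1. ∎

For the corollary, note that $X\mapsto(\mathrm{PD}_k(X))_{1\le k<n}$ is a Borel map between standard Borel spaces. It is surjective by Theorem 3.1. By the Jankov–von Neumann theorem (Kechris, 1995), it has a universally measurable right inverse. Pushing the given law forward by this inverse proves Corollary 3.2. ∎

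## B Proofs for Section 4

Throughout this section, $m=n-1$ and $w=\sqrt{d^2-b^2}$. Positive constants $c,C$ depend only on $n$, and $|\cdot|$ denotes Lebesgue measure when applied to a set.

### B.1 Proof of Theorem 4.1

By (P2), it suffices to treat finite $X$. Indeed, any finitely many bars of a compact set are limits of bars of its finite subsets. We may also assume that $X$ spans $\mathbb R^n$, since otherwise the top-degree diagram is empty.

We apply the level-set method of Talenti (1976) in the mixed complex of Edelsbrunner (1999).

**The mixed complex.** The function $\rho_X(y)^2-|y|^2$ is concave. Hence, for each $z\in\mathbb R^n$, the function
$$
y\longmapsto\rho_X(y)^2-2|y-z|^2
$$
has a unique maximizer $y(z)$. The first-order condition says that
$$
y(z)=y\iff z=\tfrac12(y+x)\quad\text{for some }x\in\operatorname{conv}\Gamma_X(y).
$$

Thus $\mathbb R^n$ is tiled by the cells $\frac12(V+V^*)$, where $V$ is a Voronoi face and $V^*$ is its dual Delaunay cell. The two factors are orthogonal. The map $y(\cdot)$ is continuous. On such a cell its derivative is $2\Pi$, where $\Pi$ is the orthogonal projection onto the direction space of $V$. In particular, $y(\cdot)$ is monotone.

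Put $u(z)=\rho_X(y(z))^2$ and $\zeta(z)=z-y(z)$. On each cell,
$$
\nabla u=4\Pi(y-x)=-8\Pi\zeta,\qquad\operatorname{div}\zeta=n-2\dim V\le n. \tag{6}
$$

Let $G$ be a bounded component of $\{\rho_X>r\}$, and let $U=\{z:y(z)\in G\}$. Both $G$ and $U$ lie in $\operatorname{conv}X$. The function $u$ is piecewise quadratic. For almost every $r$, the boundary of $U$ is therefore a piecewise smooth part of $\{u=r^2\}$, with outer normal $-\nabla u/|\nabla u|$ almost everywhere. Let $\operatorname{Per}(U)$ denote its area.

By (6) and the divergence theorem,
$$
\int_{\partial U}|\nabla u|\,dS=8\int_U\operatorname{div}\zeta\le8n|U|.
$$
The Cauchy–Schwarz inequality now gives
$$
\int_{\partial U}\frac{dS}{|\nabla u|}\ge\frac{\operatorname{Per}(U)^2}{8n|U|}. \tag{7}
$$

The sets $U$ satisfy an isoperimetric inequality with the exponent of dimension $m$ in place of $n$. We prove it by averaging over translations, as in Coulhon and Saloff-Coste (1993).

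**Claim 3.** $\operatorname{Per}(U)\ge c\,r^{1/m}|U|^{1-1/m}$.

*Proof.* Let $U^*=\{z\in U:|\zeta(z)|\ge r/4\}$. The fiber over $y\in G$ is a polytope of diameter at most $\rho_X(y)$, and its vertices are at distance $\rho_X(y)/2$ from $y$. Its image under the homothety with ratio $1/4$ about a vertex lies in $U^*$. Fubini's theorem on each cell gives
$$
|U^*|\ge4^{-n}|U|.
$$

For $\theta\in[0,1]$, put $T_\theta z=y(z)+\theta\zeta(z)$. We check that $T_\theta U\subseteq U$. Write $\xi=y(T_\theta z)-y(z)$. The two maximizing properties give
$$
2|\xi|^2-4\theta\langle\xi,\zeta(z)\rangle\le u(T_\theta z)-u(z)\le2|\xi|^2-4\langle\xi,\zeta(z)\rangle.
$$
For $\theta<1$, this forces $\langle\xi,\zeta(z)\rangle\le0$, and hence $u(T_\theta z)\ge u(z)$. The path $\theta\mapsto y(T_\theta z)$ thus stays in $G$, as required.

Monotonicity of $y(\cdot)$ gives $|T_\theta z-T_\theta z'|\ge\theta|z-z'|$. For $\theta\ge1/2$, taking preimages under $T_\theta$ therefore increases volume by a factor of at most $2^n$.

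Choose $z\in U^*$, $\theta\in[1/2,1]$ and $v\in B(0,R)$ independently and uniformly. Given $z$, the point $T_\theta z$ is uniform on a segment of length at least $r/8$. The density of $T_\theta z+v$ is consequently at most $16/(\omega_nrR^m)$, where $\omega_n$ is the volume of the unit ball.

Choose $R$ by $R^m=32|U|/(\omega_nr)$. Then $T_\theta z+v\notin U$ with probability at least $1/2$. On the other hand, $|U\setminus(U-v)|\le|v|\operatorname{Per}(U)$, so this probability is at most
$$
\frac{2^nR\operatorname{Per}(U)}{|U^*|}\le\frac{8^nR\operatorname{Per}(U)}{|U|}.
$$
Comparing the two bounds proves Claim 3.

**Assigning volume to the bars.** By (P3) and the elder rule, each bar $(b,d)$ is represented by bounded components $G(r)$ of $\{\rho_X>r\}$, for $b<r<d$. These components decrease as $r$ increases. At each level, different bars have different components.

Let $U(\tau)$ be the preimage of $G(\sqrt\tau)$ under $y(\cdot)$, and put
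$$
I(\tau)=\int_\tau^{d^2}\int_{\partial U(\tau')}\frac{dS}{|\nabla u|}\,d\tau',\qquad b^2\le\tau\le d^2.
$$
The coarea formula gives
$$
I(\tau)\le|U(\tau)|\quad(b^2<\tau<d^2),\qquad\sum_{\text{bars}}I(b^2)\le|\operatorname{conv}X|. \tag{8}
$$
It remains to show that $I(b^2)\ge c\,d\,w^m$.

**The case $n\ge3$.** Here $1-2/m\ge0$. By (7), Claim 3 and (8),
$$
-I'(\tau)\ge c\,\tau^{1/m}|U(\tau)|^{1-2/m}\ge c\,\tau^{1/m}I(\tau)^{1-2/m}
$$
for almost every $\tau$. The first inequality also shows that $I(\tau)>0$ for $\tau<d^2$. Integration yields
$$
I(b^2)^{2/m}\ge c\int_{b^2}^{d^2}\tau^{1/m}\,d\tau\ge c\,d^{2/m}w^2,
$$
which is the desired bound.

**The case $n=2$.** By (7) and the planar isoperimetric inequality, $I(b^2)\ge\pi w^2/4$. Since $d\le b+w$, it suffices to prove also that $I(b^2)\ge bw/2$. We may assume that $b>0$.

Fix $r\in(b,d)$ that is not the value of a Voronoi vertex. Let $\mathcal D$ be the union of the Delaunay polygons dual to the Voronoi vertices in $G(r)$. A local maximum of $\rho_X$ is interior to its own dual polygon. Hence the local maxima in $\mathcal D$ are exactly those in $G(r)$.

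Some boundary edge of $\mathcal D$ has half-length $a\ge b$. Otherwise $\partial\mathcal D\subset X^{r'}$ for some $r'<b$. The component of $\{\rho_X>r'\}$ that contains $G(r)$ would then lie in $\mathcal D$. It would be bounded and would contain no additional local maximum. This is impossible, because below level $b$ the component has merged with an elder one.

The Voronoi edge dual to this boundary edge leaves $G(r)$. The fiber over its first exit point is a segment of length $a$ in $\partial U(r^2)$. On this segment, (6) gives $|\nabla u|=4\sqrt{r^2-a^2}$. Thus, for almost every $r$,
$$
\int_{\partial U(r^2)}\frac{dS}{|\nabla u|}\ge\frac b{4\sqrt{r^2-b^2}}.
$$
Integration with respect to $r^2$ gives $I(b^2)\ge bw/2$. This finishes the proof of Theorem 4.1. ∎

### B.2 From functions to compact sets

The two remaining constructions share a common last step. Let $D'$ be a diagram whose deaths are at most $\Delta\le1$. A *profile* for $(D',\Delta)$ on a cube $Q\subset\mathbb R^m$ is a function $\varphi:\mathbb R^m\to[0,\Delta^2]$ with the following properties.

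1. The gradient of $\varphi$ is $1$-Lipschitz, and $\varphi=\Delta^2$ outside $Q$.
2. For $0<s<t$, the number of bounded components of $\{\varphi>s^2\}$ that meet $\{\varphi>t^2\}$ equals $\#\{(b,d)\in D':b\le s,\ d>t\}$.

**Lemma B.1.** *Suppose that $D$ is the union of countably many diagrams $D_g$. Suppose that each $(D_g,\Delta_g)$ has a profile $\varphi_g$ on a common cube $Q$, and that $\sum_g\Delta_g<\infty$. Then $D=\mathrm{PD}_{n-1}(X)$ for a compact set $X\subset\mathbb R^n$.*

*Proof.* Let $Q'$ be the cube obtained by moving each face of $Q$ outward by one. Put $H=2\sum_g\Delta_g$. Choose $t_g$ so that the open intervals $(t_g-\Delta_g,t_g+\Delta_g)$ are disjoint subsets of $[0,H]$.

Let $\Omega_g$ be the union, over $y\in\mathbb R^m$, of the open balls with center $(y,t_g)$ and radius $\sqrt{\varphi_g(y)}$. Define
$$
X=(Q'\times[0,H])\setminus\bigcup_g\Omega_g.
$$
This set is compact. We first show that
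$$
\rho_X(y,t_g)=\sqrt{\varphi_g(y)}\qquad(y\in Q'). \tag{9}
$$

The lower bound holds by construction. Since $\varphi_g\ge0$ has a $1$-Lipschitz gradient, $|\nabla\varphi_g|^2\le2\varphi_g$. We may therefore put
$$
x=y-\tfrac12\nabla\varphi_g(y)\in Q',\qquad a=\big(\varphi_g(y)-\tfrac14|\nabla\varphi_g(y)|^2\big)^{1/2}.
$$
The function $y'\mapsto|x-y'|^2+a^2-\varphi_g(y')$ is convex. Both its value and its gradient vanish at $y$, so it is nonnegative. Hence $(x,t_g+a)\in X$, which proves (9).

The set $X$ contains $Q'\times\{t_g\pm\Delta_g\}$. Also, each vertical section of $\Omega_g$ is an interval centered at $t_g$. Within this slab, $\rho_X$ therefore does not decrease when a point moves vertically toward height $t_g$.

A point outside the box $Q'\times[0,H]$, or on its boundary, can move to infinity along an outward normal without decreasing $\rho_X$. By (9), the bounded components of $\{\rho_X>s\}$ thus correspond to those of the sets $\{\varphi_g>s^2\}$, compatibly with inclusions. The conclusion follows from (P3). ∎

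The profiles will be obtained by adding bumps to a background function.

**Lemma B.2.** *Let $D'=\{(b_i,d_i)\}$ have deaths at most $\Delta\le1$, and suppose that $\sum_iw_i^m<\infty$. Let $\varphi_0:\mathbb R^m\to[0,\Delta^2]$ satisfy the following conditions.*

1. *Its gradient is $C$-Lipschitz, and it equals $\Delta^2$ outside a cube of side $C$.*
2. *None of the sets $\{\varphi_0>\tau\}$ has a bounded component.*
3. *It equals $b_i^2$ on a cube $Q_i$ of side at least $cw_i$, where the $Q_i$ have disjoint interiors.*

*Then $(D',\Delta)$ has a profile on a cube whose side depends only on $n$.*

*Proof.* Inside each $Q_i$, add a smooth, radially nonincreasing bump of height $w_i^2$, supported on a ball of radius $cw_i/3$. The bumps have disjoint supports and uniformly bounded second derivatives. The resulting function $\varphi$ takes values in $[0,\Delta^2]$ and has a Lipschitz gradient.

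If $b_i^2\le\tau<d_i^2$, the $i$-th bump gives one bounded component of $\{\varphi>\tau\}$, with maximum $d_i^2$. Every other point of $\{\varphi>\tau\}$ lies in $\{\varphi_0>\tau\}$, and hence in an unbounded component.

A dilation of the domain by a constant factor makes the gradient $1$-Lipschitz. ∎

### B.3 Proof of Theorem 4.2

Necessity follows from Theorem 4.1 and the bound $d\le\operatorname{diam}X$. For sufficiency, we may assume that $D$ is nonempty, and we rescale so that all deaths are at most one.

**Step 1: Grouping the bars.** For $\Delta=1,\frac12,\frac14,\dots$, let $D^\Delta$ consist of the bars with $\Delta/2<d\le\Delta$. Put $A_\Delta=\sum_{D^\Delta}w^m$. Then
$$
\sum_\Delta\Delta A_\Delta\le2S_n(D)<\infty.
$$
Each $w$ is at most one. A greedy division therefore splits $D^\Delta$ into at most $1+2A_\Delta$ groups, each with $\sum w^m\le1$. The sum of $\Delta$ over all groups is finite. By Lemmas B.1 and B.2, it suffices to construct a background function for one group $\{(b_i,d_i)\}$.

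**Step 2: A function of one variable.** Order the indices lexicographically by $(b_i,i)$, and write $\prec$ for this order. Put
$$
a_i=b_i^2+\sum_{j\prec i}w_j^m,\qquad J_i=\big[\tfrac12a_i,\ \tfrac12(a_i+w_i^m)\big].
$$
The intervals $J_i\subset[0,1]$ have disjoint interiors. Define
$$
g(s)=\min\Big\{\Delta^2,\ 2\,\big|[0,s]\setminus\textstyle\bigcup_iJ_i\big|\Big\}.
$$
Then $g$ is nondecreasing and $2$-Lipschitz. Moreover, $g(1)=\Delta^2$, and $g=b_i^2$ on $J_i$.

**Step 3: Nested cubes.** We transfer $g$ to $\mathbb R^m$ by a Cantor construction in the style of Whitney (1935). Put
$$
\gamma_l=2^{-ml/2},\qquad s_l=2^{-l}\Big(1+\sum_{j>l}2^{j+1}\gamma_j\Big).
$$
The series converges because $m\ge3$. This is the only use of the assumption $n\ge4$. We have $s_l\ge2^{-l}$ and $s_l=2(s_{l+1}+2\gamma_{l+1})$.

Subdivide $[0,1]$ repeatedly into $2^m$ equal closed intervals. To each interval $I$ of generation $l$, assign a cube $Q_I$ of side $s_l$, as follows. Start with any cube of side $s_0$. Divide $Q_I$ into $2^m$ equal cubes $\widetilde Q_{I'}$, one for each child $I'$ of $I$. Let $Q_{I'}$ be the concentric cube of side $s_{l+1}$ in $\widetilde Q_{I'}$.

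For $I$ of generation $l\ge1$, call $\widetilde Q_I\setminus\operatorname{int}Q_I$ its *frame*. The frame has width $\gamma_l$. Choose a smooth function $\chi_I$ that equals one on $Q_I$, vanishes outside $\widetilde Q_I$, and is nonincreasing along rays from the center. A product of one-dimensional cutoffs has these properties and satisfies $\|D^2\chi_I\|\le C\gamma_l^{-2}$.

Writing $I^+$ for the parent of $I$, define
$$
\varphi_0=\Delta^2-\sum_{I\ne[0,1]}\big(g(\max I^+)-g(\max I)\big)\chi_I.
$$

**Step 4: Verification of Lemma B.2.** A coefficient in generation $l$ lies in $[0,\,2\cdot2^{-m(l-1)}]$, so it is at most $C\gamma_l^2$. The second derivatives of different terms are supported in frames with disjoint interiors. The partial sums therefore have uniformly bounded Hessians, and they converge uniformly. Hence $\nabla\varphi_0$ is $C$-Lipschitz.

By telescoping,
$$
g(\min I)\le\varphi_0\le g(\max I)\quad\text{on }Q_I.
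$$
In particular $0\le\varphi_0\le\Delta^2$, and condition 1 holds.

Each $J_i$ contains an interval $I_i$ of the subdivision with $|I_i|\ge2^{-m-1}|J_i|$. On $Q_{I_i}$ we have $\varphi_0=b_i^2$. These cubes are disjoint and have sides at least $cw_i$. This gives condition 3.

To prove condition 2, start at a point in the frame of $I$ and move radially to $\partial\widetilde Q_I$. The function $\varphi_0$ does not decrease along this path. It is constant on the union of the boundaries of the $2^m$ subcubes of $Q_{I^+}$. That union is connected and contains $\partial Q_{I^+}$. Repeating this procedure, we reach the exterior of the initial cube without decreasing $\varphi_0$.

The frames are dense in the initial cube. Every component of the open set $\{\varphi_0>\tau\}$ therefore meets a frame or the exterior, and so it is unbounded. This finishes the proof of Theorem 4.2. ∎

### B.4 Proof of Theorem 4.3

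For a compact null set $K\subset\mathbb R$, let $\mathcal G(K)$ be the sum of the square roots of the lengths of the bounded components of $\mathbb R\setminus K$. By subadditivity of the square root, $\mathcal G(K')\le\mathcal G(K)$ for every closed subset $K'\subseteq K$.

**Necessity.** Boundedness and $S_2(D)<\infty$ follow as in Section B.3. For the other conditions, we use the following theorem of Rataj and Zajíček (2020).

*If $A\subset(0,\infty)$ consists of critical values of the distance function to a compact planar set, then $\overline A$ is Lebesgue null and*
$$
\int_0^\infty\mathcal G\big(\overline A\cap[r,\infty)\big)\sqrt r\,dr<\infty.
$$

Apply this theorem to the set of positive births. By Fubini's theorem, the integral equals $2/3$ times the sum in (3).

**Sufficiency.** Rescale and define $D^\Delta$ as in Section B.3. For a nonempty class, let $B_\Delta$ be the closure of $\{b^2:(b,d)\in D^\Delta\}$. This is a compact null set. Put
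$$
\Lambda_\Delta=\mathcal G(B_\Delta)+\sum_{D^\Delta}w.
$$

A bar of $D^\Delta$ with $b\le\Delta/4$ has $w\ge\Delta/4$, so there are finitely many such bars. Each accounts for at most one gap of $B_\Delta$, which contributes at most $\Delta\le4w$ to $\mathcal G(B_\Delta)$. The rest of $B_\Delta$ lies in $\{s^2:s\in E\cap[\Delta/4,\Delta]\}$. Therefore
$$
\Delta\Lambda_\Delta\le C\sum_{D^\Delta}dw+C\sum_{\text{gaps }(s,t)\subset[\Delta/4,\Delta]}s^{3/2}(t-s)^{1/2}.
$$
Each gap of $E$ occurs for a bounded number of values of $\Delta$. Hence $\sum_\Delta\Delta\Lambda_\Delta<\infty$.

Fix $\Delta$. To each bar of $D^\Delta$, assign an interval of length $w$. To each gap of $B_\Delta$ of length $\gamma$, assign an interval of length $\sqrt\gamma$. Order the bars and gaps by their positions in $[0,\Delta^2]$, placing a bar at $b^2$ and breaking ties by an enumeration. Lay out the intervals in this order in $[0,\Lambda_\Delta]$, so that each begins at the total length of its predecessors.

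Fix a smooth function $\psi\ge0$ supported in $(0,1)$, with integral one. Define $\varphi_0$ on $[0,\Lambda_\Delta]$ by $\varphi_0(0)=\min B_\Delta$ and
$$
\varphi_0'(x)=\sqrt\gamma\,\psi\Big(\frac{x-a}{\sqrt\gamma}\Big)\quad\text{on each gap interval }[a,a+\sqrt\gamma],
$$
with $\varphi_0'=0$ elsewhere. This derivative is $C$-Lipschitz. The function $\varphi_0$ increases by $\gamma$ across each gap interval. Since $B_\Delta$ is null, $\varphi_0$ equals $b^2$ on the interval assigned to $(b,d)$.

All assigned intervals have length at most one. We can therefore cut $[0,\Lambda_\Delta]$ into at most $1+\Lambda_\Delta$ pieces of length at most two, without cutting the interior of an assigned interval. The derivative $\varphi_0'$ vanishes at every cut.

Extend the restriction of $\varphi_0$ to each piece by a smooth monotone transition of length one on either side, up to the value $\Delta^2$. The extension is first nonincreasing and then nondecreasing, so its superlevel sets have no bounded components. It satisfies Lemma B.2 for the bars on that piece.

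Finally, $\sum_\Delta\Delta(1+\Lambda_\Delta)<\infty$, so Lemma B.1 applies. This finishes the proof of Theorem 4.3. ∎
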